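\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Fix}{Fix}
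\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}

\title{Local terms in motivic homotopy: general bases and normal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the local terms of a cohomological correspondence in the motivic stable homotopy category with the naive local terms. Over any noetherian base, and with integral coefficients, they agree once the order of contraction exceeds a bound independent of the correspondence. An example over the affine line shows that the bound must depend on the coefficient object. Over a field, after inverting the exponential characteristic, they agree for all contracting correspondences, with no hypothesis on nearby cycles. For transversal correspondences we determine exactly which quadratic forms occur as their difference.
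\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lefschetz--Verdier formula (\cite[III]{SGA5}) writes the trace of a correspondence on cohomology as a sum of \emph{local terms}, one for each component of the fixed locus. To use it, one compares these terms with the \emph{naive local terms}, which only involve the restriction of the coefficients to an invariant subscheme. In \'etale cohomology over a field, the two agree after a large Frobenius twist (\cite{Pin}, \cite{Fuj}), for contracting correspondences (\cite{Var07}), and for transversal ones (\cite{Var20}).

Following the relative theory of \cite{LZ}, Jin defined a trace map in the motivic stable homotopy category $\SH$ over any base, and local terms in Grothendieck--Witt groups. His main theorem (\cite[Thm.~5.2.14]{Jin}) identifies them with the naive ones for contracting correspondences, under three restrictions: the base is a field, its exponential characteristic is inverted, and certain motivic nearby cycles are constructible and compatible with duality. The last condition is verified there in characteristic $0$, for rational coefficients, and for objects built from good semi-stable models. Feng and Khan (\cite{FK}) treat contracting correspondences for rational motives on stacks over a field. In the transversal case the \'etale statement cannot carry over unchanged: by Hoyois's formula (\cite{Hoy}), a transversal rational fixed point $x$ of an endomorphism $\varphi$ of a smooth proper variety contributes $\langle\det(1-d\varphi_x)\rangle$ rather than $1$.

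We first ask what is true without any of the three restrictions. Let $S$ be a noetherian scheme, $X$ an $S$-scheme, and $Z\subset X$ a closed subscheme with ideal $\cI$. Let $K\in\SH_c(X)$ be such that $K$ and $K_{|Z}$ are universally strongly locally acyclic over $S$, so that traces are defined for both. Let $c=(c_1,c_2):C\to X\times_SX$ leave $Z$ invariant, let $u:c_1^*K\to c_2^!K\otimes\Th(v)$ be a cohomological correspondence with restriction $u_Z$ to $Z$, and let $\beta$ be an open subset of $\Fix(c)$ lying over $Z$. We say that $c$ \emph{contracts to order $r$} if $c_1^\#(\cI)^a\subset c_2^\#(\cI)^b$ for some positive integers $a,b$ with $b\geqslant ra$. A contracting correspondence contracts to some order $r>1$.

\begin{theorem}[see Theorems~\ref{th:base} and~\ref{th:counter}]\label{th:intro1}
\leavevmode
\begin{enumerate}
\item There is an integer $N$, depending only on $(X,Z,K)$, such that
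\[
\Tr_\beta(u/S)=\Tr_\beta(u_Z/S)
\]
whenever $c$ contracts to order $N$. No prime needs to be inverted.
\item For every field $k$ and every $N\geqslant2$, there is an example over $S=\A^1_k$ in which $c$ is contracting and contracts to order $N$, the local term has rank $1$, and the naive local term has rank $2$.
\end{enumerate}
\end{theorem}

Thus the literal extension of Jin's theorem to a general base is false, and the integer in (1) cannot be chosen uniformly. Over a field, on the other hand, even contraction is more than one needs. Suppose that $c_1^\#(\cI)\subset c_2^\#(\cI)$. Then $c$ induces a correspondence on the normal cone of $Z$, and we let $\Lambda$ be the set of its non-zero eigenvalues over $\beta$ (Definition~\ref{def:eigen}). This set is empty if $c$ is contracting.

\begin{theorem}[see Theorems~\ref{th:noeigen}, \ref{th:transversal} and Corollary~\ref{cor:range}]\label{th:intro2}
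Let $S$ be the spectrum of a field $k$ of exponential characteristic $p$, and let $K\in\SH_c(X)[1/p]$ be arbitrary.
\begin{enumerate}
\item If $\Lambda=\emptyset$, then $\Tr_\beta(u/k)=\Tr_\beta(u_Z/k)$.
\item If $\Lambda$ is finite and $1\notin\Lambda$, then the two traces have the same image in $CH_*(\beta)[1/p]$.
\item If $1\notin\Lambda$, $\beta$ is proper and $v=0$, then
\[
\LT_\beta(u/k)-\LT_\beta(u_Z/k)=\sum_\mu\Tr_{k(\mu)/k}\bigl((\langle1-\mu\rangle-1)\,w_\mu\bigr),
\]
where $\mu$ runs through finitely many roots of elements of $\Lambda$, and $w_\mu\in GW(k(\mu))[1/p]$. Every sum of this form occurs for some correspondence with eigenvalues in $\Lambda$.
\end{enumerate}
\end{theorem}

Part (1) contains \cite[Thm.~5.2.14]{Jin} and removes its hypothesis on nearby cycles. Part (2) is a motivic form of the theorem of \cite{Var20}, and part (3) gives its quadratic correction. One need not invert $p$ if $k$ is perfect and satisfies strong resolution of singularities, nor for the equality of Grothendieck--Witt valued local terms in (1) when $p\neq2$ (Remark~\ref{rm:integral}). Without resolution, we do not prove the integral equality of the classes $\Tr_\beta$ in characteristic $p$ beyond the range of Theorem~\ref{th:intro1}.

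The proofs have the following ingredients.
\begin{enumerate}
\item For Theorem~\ref{th:intro1}, we restrict the class of the identity of $K$ to shrinking tubes around $Z\times_SX$, and show that it eventually vanishes by the Milnor excision theorem of \cite{EHIK}. The idea of shrinking tubular neighborhoods goes back to \cite{Fuj}.
\item For Theorem~\ref{th:intro2}, we deform to the normal cone and rescale, as Varshavsky does in \cite{Var07} and \cite{Var20}. The new point is to specialize the whole kernel $\DD K\boxtimes K$ by the plain functor $i^*j_*$. We then need no constructibility, duality or K\"unneth formula for nearby cycles, but only a form with parameters of two results of Verdier (\cite{Ver}).
\end{enumerate}

\section{Preliminaries}

\subsection{Notations and conventions}

\subsubsection{}
The base $S$ is noetherian. All $S$-schemes are separated of finite type, except for the limit scheme in the proof of Theorem~\ref{th:base}, and products are taken over $S$. We fix a possibly empty set of primes $\fP$ and write $\SH$ for $\SH[\fP^{-1}]$. The same primes are inverted in $GW$ and in Chow groups. We write $\SH_c$ for the constructible objects and $[A,B]$ for homotopy classes of maps. Virtual vector bundles have constant rank, and their pullbacks are omitted from the notation.

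\subsubsection{}
For $f:X\to S$, put $\DD K=\underline{\mathrm{Hom}}(K,f^!\one_S)$. For $g:Y\to S$ and a virtual vector bundle $v$ on $Y$, put
\[
H(Y/S,-v)=[g_!\Th(-v),\one_S].
\]
For a closed immersion $i:Y\to T$ and $F\in\SH(T)$, put $H_Y(T,F)=[i_*\one_Y,F]$. By localization, these groups and the object $g_!\Th(-v)$ only depend on $Y_{red}$.

\subsubsection{}\label{num:R}
A field $k$ \textbf{satisfies (R)} if its exponential characteristic is inverted, or if $k$ is perfect and satisfies strong resolution of singularities (\cite[2.1.7]{Jin}). In the first case, passing to the perfect closure induces equivalences on $\SH$ (\cite[Thm.~2.1.1]{EK}). Under (R) we therefore always assume $k$ perfect. In particular, the extensions $k(\mu)$ in Theorem~\ref{th:intro2} are formed over the perfect closure.

\subsection{Results used}

\subsubsection{}\label{num:USLA}
We abbreviate ``universally strongly locally acyclic over $S$'' (\cite[Def.~3.1.1]{Jin}) to \textbf{USLA}. Such objects are stable under cones and proper push-forward, the unit object of a smooth $S$-scheme is USLA, and over a field satisfying (R) every object is USLA (\cite[Lemmas~3.1.2, 3.1.3, 4.2.3]{Jin}). If $L\in\SH(X)$ is constructible and $M\in\SH(X)$ is USLA, then on $X\times X$ there is a natural isomorphism (\cite[Prop.~3.1.6]{Jin})
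\begin{equation}\label{eq:kun}
\DD L\boxtimes M\simeq\underline{\mathrm{Hom}}(p_1^*L,p_2^!M).
\end{equation}

\begin{lemma}[{\cite[Lemma~2.3.6]{Jin}, \cite[Prop.~2.2.27]{Ayo}}]\label{lm:gen}
Let $k$ be a perfect field satisfying (R), $X$ a $k$-scheme and $Z\subset X$ a closed subset. Then $\SH_c(X)$ is the thick subcategory generated by the objects $h_*\one_Y(m)$, where $m\in\mathbb Z$, $h:Y\to X$ is proper, $Y$ is smooth and connected, and $h^{-1}(Z)$ is empty, all of $Y$, or the support of a strict normal crossing divisor.
\end{lemma}

\begin{lemma}\label{lm:milnor}
Let $R$ be a ring, $t\in R$ a non-zero-divisor, and $\mathfrak a$ an ideal of $R[1/t]$ contained in $R$. If $F\in\SH(R)$ vanishes on $\Spec(R/\mathfrak a)$, then $F\simeq j_*j^*F$, where $j:\Spec R[1/t]\to\Spec R$.
\end{lemma}
\begin{proof}
Milnor excision (\cite[Thm.~1.1]{EHIK}) gives an equivalence
\[
\SH(R)\simeq\SH(R[1/t])\times_{\SH(R[1/t]/\mathfrak a)}\SH(R/\mathfrak a).
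\]
As $F$ vanishes over $R/\mathfrak a$, we get $[A,F]=[j^*A,j^*F]$ for every $A$.
\end{proof}

\section{Correspondences and the defect}

\subsection{Two descriptions of the trace}

\subsubsection{}
Let $f:X\to S$ be an $S$-scheme with diagonal $\delta$, let $c=(c_1,c_2):C\to X\times X$ be a morphism, and let $\Fix(c)\subset C$ be the inverse image of the diagonal. Let $K\in\SH_c(X)$ be USLA, and let $u:c_1^*K\to c_2^!K\otimes\Th(v)$ be a map, where $v$ is a virtual vector bundle on $C$. By~\eqref{eq:kun}, $u$ amounts to a map
\[
[u]:c_!\Th(-v)\to\DD K\boxtimes K.
\]
Its \textbf{trace} $\Tr(u/S)\in H(\Fix(c)/S,-v)$ (\cite[Def.~3.2.3]{Jin}) is the composition
\begin{equation}\label{eq:trace}
f_!\delta^*c_!\Th(-v)\xrightarrow{f_!\delta^*[u]}f_!(\DD K\otimes K)\xrightarrow{ev}\one_S.
\end{equation}
It is compatible with restriction to open subschemes of $C$. We write $\Tr_\beta(u/S)$ for its restriction to an open subset $\beta\subset\Fix(c)$. The \textbf{local term} $\LT_\beta(u/k)$ of \cite[Def.~5.1.5]{Jin}, when defined, is the image of $\Tr_\beta(u/S)$ under a homomorphism to a twisted Grothendieck--Witt group. If $S=\Spec k$, $v=0$ and $\beta$ is proper, it is the push-forward to $[\one_k,\one_k]=GW(k)$, which makes sense in any characteristic.

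\subsubsection{}\label{num:LZ}
We also use the symmetric monoidal $2$-category of Lu and Zheng, whose objects are pairs $(X,K)$ and whose morphisms are cohomological correspondences (\cite[\S2]{LZ}; see \cite[\S5]{FK} for motives). Its construction only uses the six functors, and the twists $v$ are added under composition. By~\eqref{eq:kun}, $(X,K)$ is dualizable with dual $(X,\DD K)$. The coevaluation is the class
\[
\gamma\in H_{\delta(X)}(X\times X,K\boxtimes\DD K)
\]
corresponding to the identity of $K$, and~\eqref{eq:trace} is the categorical trace $ev\circ((u\otimes id)\circ coev)$. We need two consequences.
\begin{enumerate}
\item The trace is cyclic: $\Tr(b\circ a/S)=\Tr(a\circ b/S)$.
\item $\Tr(u/S)$ is the image of $c^*\gamma\in H_{\Fix(c)}(C,c^*(K\boxtimes\DD K))$ under a homomorphism.
\end{enumerate}
For (2), write the trace as $(ev\circ(u\otimes id))\circ coev$. The morphism $ev\circ(u\otimes id)$ lies over $X\times X\xleftarrow{c}C\to S$. By the definition of composition, precomposing it with $coev$ means applying it to $c^*\gamma$.

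\subsection{The defect}

\subsubsection{}\label{num:setting}
The following setting is in force from now on. Let $i:Z\to X$ be a closed subscheme with ideal $\cI$ and open complement $j$. Let $K\in\SH_c(X)$ be such that $K$ and $K_{|Z}$ are USLA, and let $c$, $v$, $u$ be as above. We assume that $Z$ is \textbf{$c$-invariant}, that is, $c_2^{-1}(Z)\subset c_1^{-1}(Z)$ as sets. Applying $i^*$ to the adjoint $c_{2!}(c_1^*K\otimes\Th(-v))\to K$ of $u$ gives a correspondence $u_Z$ on $K_{|Z}$, lying over $c_2^{-1}(Z)_{red}\to Z\times Z$. Finally, let $\beta$ be an open subset of $\Fix(c)$ whose image in $X$ lies in $Z$.

\begin{definition}
The \textbf{defect} of $u$ along $\beta$ is
\[
\Def_\beta(u)=\Tr_\beta(u/S)-\Tr_\beta(u_Z/S)\in H(\beta/S,-v).
\]
\end{definition}

The next lemma is a case of the additivity of traces (compare \cite[Lemma~5.2.7]{Jin}). We include a direct proof.

\begin{lemma}\label{lm:add}
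The correspondence $u$ induces a correspondence $u'$ on $K'=j_!j^*K$, and $\Def_\beta(u)=\Tr_\beta(u'/S)$.
\end{lemma}
\begin{proof}
Put $K''=i_*i^*K$. The objects $K'$ and $K''$ are constructible and USLA. Since $c_1^*K'$ vanishes on $c_2^{-1}(Z)$, all maps $c_1^*K'\to c_2^!K''\otimes\Th(v)[m]$ vanish. Hence there are unique correspondences $u'$ on $K'$ and $u''$ on $K''$ compatible with $u$.

Let $F^+$ be the push-out of $\DD K\boxtimes K'\leftarrow\DD K''\boxtimes K'\to\DD K''\boxtimes K$. The cofiber of $F^+\to\DD K\boxtimes K$ is $\DD K'\boxtimes K''$, so by the same vanishing and~\eqref{eq:kun}, $[u]$ lifts to $F^+$. By uniqueness, the two quotient maps
\[
F^+\to\DD K'\boxtimes K',\qquad F^+\to\DD K''\boxtimes K''
\]
send this lift to $[u']$ and $[u'']$. As $\DD K''$ is supported on $Z$, we have $\DD K''\otimes K'=0$, and so
\[
\delta^*F^+=(\DD K\otimes K')\oplus(\DD K''\otimes K).
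\]
On the first summand, the second quotient map vanishes and the evaluations for $K$ and $K'$ agree. On the second summand, the first quotient map vanishes and the evaluations for $K$ and $K''$ agree. Therefore $\Tr(u/S)=\Tr(u'/S)+\Tr(u''/S)$. Finally, $u''$ is the push-forward of $u_Z$, and traces commute with proper push-forward (\cite[Lemma~4.2.4]{Jin}).
\end{proof}

\subsubsection{}\label{num:reduced}
To compute the defect, we may thus replace $K$ by $K'$ and remove $\Fix(c)-\beta$ from $C$. We are then in the \textbf{reduced situation}:
\[
K_{|Z}=0,\qquad \Fix(c)=\beta,\qquad \Def_\beta(u)=\Tr(u/S).
\]

\section{Local terms over a general base}

\subsection{Correspondences contracting to high order}

\begin{definition}
Write $c_l^\#(\cI)\subset\cO_C$ for the ideal of $c_l^{-1}(Z)$. We say that $c$ \textbf{stabilizes} $Z$ if $c_1^\#(\cI)\subset c_2^\#(\cI)$. For $r>1$, we say that $c$ \textbf{contracts to order $r$} near $Z$ if $c_1^\#(\cI)^a\subset c_2^\#(\cI)^b$ for some positive integers $a,b$ with $b\geqslant ra$.
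\end{definition}

Thus $c$ is contracting in the sense of \cite{Var07} and \cite{Jin} if and only if it stabilizes $Z$ and contracts to some order $r>1$. The latter condition makes a power of $\cI\cO_{\Fix(c)}$ idempotent. Hence a connected open subset of $\Fix(c)$ whose image meets $Z$ lies over $Z$, and may be taken as $\beta$. In all our results, conditions on $c$ are only needed on a neighborhood of $\beta$.

\begin{theorem}\label{th:base}
There is an integer $N$, depending only on $(X,Z,K)$, such that $\Def_\beta(u)=0$ for every $c$ contracting to order $N$ near $Z$, and all $v$, $u$, $\beta$ as in~\ref{num:setting}.
\end{theorem}
\begin{proof}
We may assume $K_{|Z}=0$. Write $F$ for $K\boxtimes\DD K$ and for its pullbacks. It vanishes on $Z\times X$.

\emph{Step 1: the tubes.} Let $P$ be the blow-up of $X\times X$ along $X\times Z$. Let $\cJ$ be the invertible ideal of the exceptional divisor, and let $\cI_1\subset\cO_P$ be the ideal of the inverse image of $Z\times X$. For $N\geqslant2$ put
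\[
T_N=\Spec_P\cO_P[\cI_1\cJ^{-N}],
\]
the algebra being formed inside $\bigcup_m\cJ^{-m}$. These schemes form a tower with affine transition maps. Let $T_\infty$ be its limit. For $N\leqslant\infty$, let $\Delta_N$ and $E_N$ be the inverse images in $T_N$ of the diagonal and of $X\times Z$.

On $T_N$ we have $\cI_1\subset\cJ^N$, while on $\Delta_N$ the ideals generated by $\cI_1$ and $\cJ$ coincide. So the finitely generated ideal $\cJ\cO_{\Delta_N}$ is idempotent, and $\Delta_N\cap E_N$ is open and closed in $\Delta_N$. Let
\[
\gamma_N\in H_{\Delta_N\cap E_N}(T_N,F)
\]
be the corresponding component of the pullback of the class $\gamma$ of~\ref{num:LZ}. These classes are compatible as $N$ varies.

\emph{Step 2: $\gamma_N=0$ for large $N$.} Over an affine open of $P$ on which $\cJ=(t)$, write $T_\infty=\Spec R$. Then $R[1/t]=\cO_P[1/t]$, and its ideal $\mathfrak a=\cI_1\cO_P[1/t]$ is contained in $R$. The scheme $\Spec(R/\mathfrak a)$ maps to $Z\times X$, so $F$ vanishes on it. By Lemma~\ref{lm:milnor}, $F_{|T_\infty}$ is the direct image of its restriction to $T_\infty-E_\infty$. Hence $H_{\Delta_\infty\cap E_\infty}(T_\infty,F)=0$. By continuity of $\SH$ (\cite[Prop.~C.12]{Hoy}), this group is the colimit of the groups $H_{\Delta_N\cap E_N}(T_N,F)$. We fix $N$ with $\gamma_N=0$. It only depends on $(X,Z,K)$.

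\emph{Step 3: mapping $C$ to the tube.} Let $c$ contract to order $N$, and put ourselves in the reduced situation. Let $C'$ be the blow-up of $C$ along $c_2^{-1}(Z)$. It maps to $P$, and $\cJ\cO_{C'}$ is invertible. If $t$ is a local generator of $\cJ$ and $x$ is a local section of $\cI_1$, then $(x/t^N)^a\in\cO_{C'}$ for some $a\geqslant1$. Thus $C''=\Spec_{C'}\cO_{C'}[\cI_1\cJ^{-N}]$ is finite over $C'$, and it maps to $T_N$ over $X\times X$.

The morphism $h:C''\to C$ is proper and is an isomorphism outside $c_2^{-1}(Z)$. Moreover $c^*F$ vanishes on $c_2^{-1}(Z)\subset c_1^{-1}(Z)$. By proper base change and localization, $c^*F\simeq h_*h^*c^*F$. Hence
\[
h^*:H_\beta(C,F)\to H_{h^{-1}(\beta)}(C'',F)
\]
is bijective. Since $\Fix(c)=\beta$ lies over $Z$, both $\Delta_N$ and $\Delta_N\cap E_N$ have inverse image $h^{-1}(\beta)$ in $C''$, as sets. Therefore $h^*c^*\gamma$ is the pullback of $\gamma_N=0$. So $c^*\gamma=0$, and $\Tr(u/S)=0$ by~\ref{num:LZ}(2).
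\end{proof}

\begin{remark}
Orders of contraction multiply under composition. So for any contracting correspondence, the defect of all sufficiently high iterates vanishes.
\end{remark}

\subsection{There is no uniform bound}

\subsubsection{}
Let $\theta\in H_{\{0\}}(\A^1,\one(1)[2])$ be the Thom class. For a function $g$ on a scheme $T$, let $\theta(g)\in H_{\{g=0\}}(T,\one(1)[2])$ be its pullback along $g$. If $T=\A^1_k$ and $g\neq0$ vanishes at the origin, the component of $\theta(g)$ at the origin lies in $GW(k)$. Its rank is the order of vanishing of $g$, since the image of $\theta(g)$ in the Chow group is the divisor of $g$.

\begin{theorem}\label{th:counter}
Let $k$ be a field, $S=\A^1_k$, $X=\A^2_S$, and let $Z$ be the zero section. For every $N\geqslant2$ there are $K$, $c$, $u$, $\beta$ as in~\ref{num:setting}, with $v=\cO$ and $\beta$ a $k$-rational point, such that $c_1^\#(\cI)=c_2^\#(\cI)^N$, and such that $\Tr_\beta(u/S)$ and $\Tr_\beta(u_Z/S)$ have ranks $1$ and $2$ in $H(\beta/S,-v)\simeq GW(k)$.
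\end{theorem}
\begin{proof}
Let $s$ be the coordinate on $S$, and let $Y=\A^1_S$ with coordinate $z$. Consider the finite morphism
\[
\pi:Y\to X,\qquad z\mapsto\bigl(z(z-s),\,s^{3N-1}z\bigr),
\]
and put $K=\pi_*\one_Y$. This object is constructible and USLA by~\ref{num:USLA}. As $\pi^{-1}(Z)_{red}$ is the section $z=0$, we have $K_{|Z}=\one_S$, which is USLA too.

Let $C=S$, let $d_1,d_2:S\to Y$ be the sections $z=s$ and $z=s^2$, and put $c_l=\pi\circ d_l$. Explicitly,
\[
c_1=(0,s^{3N}),\qquad c_2=(s^3(s-1),s^{3N+1}).
\]
Hence $c_1^\#(\cI)=(s^{3N})$ and $c_2^\#(\cI)=(s^3)$. Both $\Fix(c)$ and the locus $d_1=d_2$ have underlying set $\{0,1\}$. We take $\beta=\{0\}$.

Let $a:c_1^*K=d_1^*\pi^*\pi_*\one_Y\to\one_S$ be the counit, and put
\[
b=\pi_*\theta(z-s^2):c_{2*}\one_S\to K(1)[2].
\]
These are cohomological correspondences $(X,K)\to(S,\one_S)$ and $(S,\one_S)\to(X,K)$, the second twisted by $\cO$. Let $u=b\circ a$.

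An endomorphism of the unit $(S,\one_S)$ is its own trace. By~\ref{num:LZ}(1), $\Tr(u/S)$ is therefore the composition
\[
c_1^*c_{2*}\one_S\xrightarrow{c_1^*b}c_1^*K(1)[2]\xrightarrow{a}\one_S(1)[2].
\]
The counit $c_1^*c_{2*}\one_S\to d_1^*d_{2*}\one_S$ is the isomorphism given by the equality of the two fixed sets. By naturality of the counit, we get
\[
\Tr(u/S)=d_1^*\theta(z-s^2)=\theta(s-s^2).
\]
On the other hand, over $c_2^{-1}(Z)_{red}=\{0\}$ the map $a$ is the identification $K_{|Z}=\one$. By proper base change, $i^*b$ is the restriction of $\theta(z-s^2)$ to the section $z=0$. Hence
\[
\Tr(u_Z/S)=u_Z=\theta(-s^2).
\]
The functions $s-s^2$ and $-s^2$ vanish to orders $1$ and $2$ at the origin.
\end{proof}

\section{Local terms and normal eigenvalues}

\subsection{Correspondences without eigenvalues}

\subsubsection{}
From now on we assume that $c$ stabilizes $Z$. Let $N_X$ be the normal cone of $Z$ in $X$, and $N_C$ that of $c_2^{-1}(Z)$ in $C$. The morphisms $c_1$ and $c_2$ induce morphisms of cones $\nu_1,\nu_2:N_C\to N_X$. The inverse image of the zero section under $\nu_2$ is the zero section.

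\begin{definition}\label{def:eigen}
The set $\Lambda\subset\mathbb G_{m,S}$ of \textbf{normal eigenvalues} of $c$ along $\beta$ is the image of
\[
\{(\xi,\lambda)\in N_C\times\Gm\ :\ \xi\text{ lies over }\beta,\ \xi\neq0,\ \nu_1(\xi)=\lambda\,\nu_2(\xi)\}.
\]
\end{definition}

If $c$ is contracting, then $\nu_1$ maps set-theoretically into the zero section, so $\Lambda=\emptyset$. If $c=(\varphi,id)$ and $Z=\beta=\{x\}$ is a rational fixed point over a field, then $\Lambda$ is contained in the set of non-zero eigenvalues of $d\varphi_x$. So $\Lambda$ is also empty when $d\varphi_x$ is merely nilpotent.

\begin{definition}
A pair $(Y,E)$ of an $S$-scheme and a closed subscheme is \textbf{monomial} if, Zariski locally on $Y$, there is a smooth morphism $Y\to\A^r_S$ under which $E$ is the inverse image of $\{x_1^{b_1}\cdots x_r^{b_r}=0\}$, with $r\geqslant0$ and all $b_l\geqslant1$. Let $\one_{Y,E}\in\SH(Y)$ be the extension by zero of $\one_{Y-E}$.

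We say that $K$ is \textbf{resolvable along $Z$} if $j_!j^*K$ lies in the thick subcategory generated by the objects $h_*\one_{Y,E}(m)$, where $h:Y\to X$ is proper, $E=h^{-1}(Z)$ as a scheme, and $(Y,E)$ is monomial.
\end{definition}

\begin{lemma}\label{lm:resolvable}
Over a field satisfying (R), every $K\in\SH_c(X)$ is resolvable along $Z$.
\end{lemma}
\begin{proof}
The object $j_!j^*K$ is the direct image of its pullback to the blow-up of $Z$. So we may assume that $Z$ is a Cartier divisor. Apply $j_!j^*$ to the generators of Lemma~\ref{lm:gen}. We get $0$ if $h^{-1}(Z)=Y$, and $h_*\one_{Y,E}(m)$ otherwise. In the second case $E$ is locally principal, and its support is empty or a strict normal crossing divisor. As $k$ is perfect, $(Y,E)$ is monomial.
\end{proof}

\subsubsection{}\label{num:U}
For an $S$-scheme $Y$, let $\cU(Y)\subset\SH(Y\times\Gm)$ be the thick subcategory generated by the pullbacks of all objects of $\SH(Y)$. These categories are preserved by $(h\times id)^*$ and $(h\times id)_!$ for every morphism $h$, and by pullback along $t\mapsto t^n$. By localization, membership in $\cU(Y)$ can be checked on a finite cover of $Y$ by locally closed subsets.

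Let $\iota:\mathbb G_{m,S}\to\A^1_S$ be the inclusion, $q:\mathbb G_{m,S}\to S$ the projection, and $e$ the section $t=1$. For $A\in\SH(S)$ and $W\in\cU(S)$ we have
\begin{equation}\label{eq:acyclic}
[A_{|\A^1},\iota_!W]=0.
\end{equation}
Indeed, for $W=q^*\EE$ the object $\iota_!W$ is the fiber of $\EE_{|\A^1}\to0_*\EE$, and the claim is homotopy invariance.

Finally, let $g:\beta\to S$ be the structure morphism and put $B=g_!\Th(-v)$, so that $H(\beta/S,-v)=[B,\one_S]$. The following proposition will be proved in Section~\ref{sec:sp}.

\begin{proposition}\label{prop:key}
Assume that $K$ is resolvable along $Z$ and that $\Lambda$ does not meet the unit section. Then there exist $n\geqslant1$, $W\in\cU(S)$ and $\epsilon:e^*W\to\one_S$ with the following property. For every open $V\subset\A^1_S$ which contains the unit section and contains no point $t\neq0$ with $t^{-n}\in\Lambda$, there is a map
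\[
\sigma:B_{|V}\to(\iota_!W)_{|V}\qquad\text{such that}\qquad\Def_\beta(u)=\epsilon\circ e^*\sigma.
\]
\end{proposition}

\begin{theorem}\label{th:noeigen}
If $K$ is resolvable along $Z$ and $\Lambda=\emptyset$, then $\Def_\beta(u)=0$. In particular, over a field satisfying (R), the defect vanishes for every constructible $K$ and every contracting $c$.
\end{theorem}
\begin{proof}
Take $V=\A^1_S$ in Proposition~\ref{prop:key}. Then $\sigma=0$ by~\eqref{eq:acyclic}. The last assertion follows from Lemma~\ref{lm:resolvable}.
\end{proof}

\begin{remark}\label{rm:integral}
Let $k$ be any field of odd characteristic $p$, let $\fP=\emptyset$, and suppose that $K$ and $K_{|Z}$ are USLA and $\Lambda=\emptyset$. By the theorem, the defect is killed by a power of $p$. Since $GW(k)$ has no odd torsion, the local terms equal the naive local terms integrally.
\end{remark}

\subsection{Transversal correspondences}

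\subsubsection{}\label{num:transversal}
In this subsection $S=\Spec k$, with $k$ perfect and satisfying (R). We say that $c$ is \textbf{transversal} along $\beta$ if $\Lambda$ is a finite set of closed points and $1\notin\Lambda$. This is the condition of having no almost fixed points of \cite{Var20}. As observed there, finiteness follows from $1\notin\Lambda$ when $\beta$ is proper: the set $\Lambda$ is then the image of a closed subset of $\mathbb P(N_C)_{|\beta}\times\Gm$, hence is closed.

For a finite extension $\kappa/k$, with associated finite \'etale morphism $\pi$, we write $\Tr_{\kappa/k}$ for the transfer induced by $\pi_*\pi^*\simeq\pi_!\pi^!\to id$. It commutes with base change and with localization sequences. On $GW$ it is the transfer along the field trace (\cite[\S5]{Hoy}).

\begin{theorem}\label{th:transversal}
Let $K\in\SH_c(X)$, and let $c$ be transversal along $\beta$.
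\begin{enumerate}
\item The image of $\Def_\beta(u)$ in $[B,H\mathbb Z]=CH_{-\operatorname{rk}v}(\beta)$ is zero.
\item If $v$ has rank $0$, then there are an integer $n\geqslant1$ and classes $w_\mu\in H(\beta_{k(\mu)}/k(\mu),-v)$, indexed by the closed points $\mu$ of $\Gm$ with $\mu^n\in\Lambda$, such that
\[
\Def_\beta(u)=\sum_\mu\Tr_{k(\mu)/k}\bigl((\langle1-\mu\rangle-1)\,w_\mu\bigr).
\]
\end{enumerate}
\end{theorem}

We need two lemmas. The first constructs a substitute for the truncated logarithm sheaves.

\begin{lemma}\label{lm:log}
There is a sequence $\one=\cL_1\to\cL_2\to\cdots$ of objects of $\SH(\Gm)$ over $e_*\one$ with the following properties. The map $\cL_1\to e_*\one$ is the restriction map, the cofiber of $\cL_l\to\cL_{l+1}$ is $\one(-l)$, and every map $W\to e_*\one$ with $W\in\cU(k)$ factors through some $\cL_m$.
\end{lemma}
\begin{proof}
Put $Q_0=e_*\one$, and let $Q_{l+1}$ be the cofiber of the counit $q^*q_*Q_l\to Q_l$. For every $\EE$, the cofiber of the unit $\EE\to q_*q^*\EE$ is $\EE(-1)[-1]$. Applying $q_*$ to the counit gives a retraction of this unit for $\EE=q_*Q_l$. Hence $q_*Q_l\to q_*Q_{l+1}$ is zero and $q_*Q_{l+1}\simeq q_*Q_l(-1)$. In particular $q_*Q_l\simeq\one(-l)$.

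Let $\cL_l$ be the fiber of $Q_0\to Q_l$. The first two properties follow. The functor $\operatorname{colim}_l[-,Q_l]$ vanishes on all objects $q^*\EE$, hence on $\cU(k)$. This gives the third.
\end{proof}

\begin{lemma}\label{lm:vanish}
Let $\kappa/k$ be a finite extension.
\begin{enumerate}
\item $[B_\kappa,H\mathbb Z(-1-l)[-1]]=0$ for all $l\geqslant0$.
\item If $v$ has rank $0$, then $[B_\kappa,\one(-1-l)[-1]]=0$ for all $l\geqslant1$, and the Hopf map induces a surjection $\eta:[B_\kappa,\one]\to[B_\kappa,\one(-1)[-1]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the rank of $v$ and let $\EE\in\SH(\kappa)$. Suppose that $[\one_L,\EE(d+r)[2d+2r]]=0$ for every finitely generated extension $L/\kappa$, where $d$ is its transcendence degree. Then $[B_\kappa,\EE]=0$. Indeed, by purity and continuity, any class vanishes on some non-empty smooth open subset of $(\beta_\kappa)_{red}$. By localization it comes from the closed complement, and we conclude by noetherian induction.

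The motivic cohomology group $H^{b,a}(L)$ vanishes for $a<0$ and for $b>a$. One of these inequalities holds when $(b,a)=(2m-1,m-1-l)$ with $l\geqslant0$. This proves (1).

By Morel's theorems (\cite{Mor}), $[\one_L,\one(a)[b]]$ vanishes for $b>a$ and equals $K^{MW}_a(L)$ for $b=a$. For $\EE=\one(-1-l)[-1]$ and $r=0$ we have $b-a=d+l$, which gives the first assertion of (2). For the second, let $\EE$ be the cofiber of $\eta:\one\to\one(-1)[-1]$. The required vanishing is clear for $d>0$. For $d=0$ it follows from the surjectivity of $\eta:GW(L)\to K^{MW}_{-1}(L)=W(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transversal}]
By Lemma~\ref{lm:resolvable}, Proposition~\ref{prop:key} applies. Let $V$ be the complement in $\A^1$ of the finitely many points $\mu^{-1}$ with $\mu^n\in\Lambda$. It contains $0$ and $1$. By Lemma~\ref{lm:log}, we may assume that $W=\cL_m$ and that $\epsilon$ is adjoint to $\cL_m\to e_*\one$. For $\EE\in\SH(k)$, localization, purity and~\eqref{eq:acyclic} give an isomorphism
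\begin{equation}\label{eq:residue}
[B_{|V},(\iota_!q^*\EE)_{|V}]\simeq\bigoplus_\mu[B_{k(\mu)},\EE(-1)[-1]].
\end{equation}

(1) By~\eqref{eq:residue} and Lemma~\ref{lm:vanish}(1), applied to the graded pieces of $\cL_m$, every map $B_{|V}\to(\iota_!\cL_m\otimes H\mathbb Z)_{|V}$ is zero. In particular the image of $\sigma$ is zero, and so is that of $\Def_\beta(u)$.

(2) By~\eqref{eq:residue} and Lemma~\ref{lm:vanish}(2), $\sigma$ lifts to $\iota_!\cL_1=\iota_!\one$. Composing with $\iota_!\one\to\one$, we obtain
\[
\phi\in[B_{|V},\one_V]\qquad\text{with}\qquad\phi(0)=0,\quad\phi(1)=\Def_\beta(u).
\]
We now recover $\phi$ from its residues, using the exact sequence
\[
[B,\one]\to[B_{|V},\one_V]\xrightarrow{\partial}\bigoplus_\mu[B_{k(\mu)},\one(-1)[-1]].
\]
A unit $x$ defines a symbol $[x]:\one\to\one(1)[1]$. For $r_\mu\in[B_{k(\mu)},\one(-1)[-1]]$, the class $[1-\mu t]\,r_\mu$ is defined on the complement of the rational point $\mu^{-1}$ in $\A^1_{k(\mu)}$. The function $1-\mu t$ identifies this complement with $\Gm$, so the residue of the class at $\mu^{-1}$ depends bijectively on $r_\mu$. This rational point maps isomorphically onto the closed point $\mu^{-1}$ of $\A^1_k$. Hence $\Tr_{k(\mu)/k}([1-\mu t]\,r_\mu)$ has no residue at the other points, and its residue at $\mu^{-1}$ can be prescribed.

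We choose the $r_\mu$ so that $\phi-\sum_\mu\Tr_{k(\mu)/k}([1-\mu t]\,r_\mu)$ has no residues. This class is then constant. It vanishes at $t=0$ because $[1]=0$, so it is zero. Evaluating at $t=1$ gives
\[
\Def_\beta(u)=\sum_\mu\Tr_{k(\mu)/k}([1-\mu]\,r_\mu).
\]
By Lemma~\ref{lm:vanish}(2) we can write $r_\mu=\eta\,w_\mu$. We conclude by the relation $\eta[1-\mu]=\langle1-\mu\rangle-1$.
\end{proof}

\begin{corollary}\label{cor:range}
Let $\Lambda_0$ be a finite set of closed points of $\Gm-\{1\}$. Consider all data $(X,Z,K,c,u,\beta)$ with $v=0$, $\beta$ proper and $\Lambda\subset\Lambda_0$. The differences $\LT_\beta(u/k)-\LT_\beta(u_Z/k)$ form exactly the ideal
\[
\sum_{n\geqslant1}\ \sum_{\mu^n\in\Lambda_0}\Tr_{k(\mu)/k}\bigl((\langle1-\mu\rangle-1)\,GW(k(\mu))\bigr)\subset GW(k).
\]
\end{corollary}
\begin{proof}
One inclusion follows by pushing Theorem~\ref{th:transversal}(2) forward to $k$. For the other, by taking disjoint unions it suffices to realize a single term.

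Let $\mu^n\in\Lambda_0$, $\kappa=k(\mu)$ and $w\in GW(\kappa)$. Take $X=C=\A^1_\kappa$, $Z=\{z^n=0\}$, $c(z)=(\mu z,z)$, $K=\one_X$, $u=w$ and $\beta=\{0\}$. The only normal eigenvalue is $\mu^n$. Over the base $\kappa$, we have $\DD K\boxtimes K=\one(1)[2]$ and $[u]=w\,\theta(z_1-\mu z_2)$. The restriction of this class to the diagonal is
\[
w\,\theta((1-\mu)z)=w\langle1-\mu\rangle\,\theta(z).
\]
So the local term over $\kappa$ is $w\langle1-\mu\rangle$, while the naive one is $w$. Since $X\times_\kappa X$ is open and closed in $X\times_kX$, the terms over $k$ are their transfers.
\end{proof}

\begin{remark}
In particular, for $v=0$ and $\beta$ proper, the two local terms of a transversal correspondence have the same rank. They are equal if the eigenvalues lie in an algebraically closed subfield of $k$. They have the same signature at an ordering of $k$ if no eigenvalue in the real closure is greater than $1$, as one expects from the topological theory (\cite{GM}).
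\end{remark}

\section{Specialization of the kernel}\label{sec:sp}

It remains to prove Proposition~\ref{prop:key}. The base $S$ is again arbitrary.

\subsection{The contraction lemma}

The following lemma is well known for sheaves (see for example \cite{Bra}). We recall the proof.

\begin{lemma}\label{lm:contraction}
Let $\pi:Y\to O$ be a morphism with a section $o$. Let $h:\A^1\times Y\to Y$ be an action of the multiplicative monoid over $O$, such that $0$ acts by $o\circ\pi$. Let $G\in\SH(Y)$ be such that $h^*G\simeq pr^*G$ on $\Gm\times Y$. Then $\pi_*G\to o^*G$ is an isomorphism.
\end{lemma}
\begin{proof}
The complement of $o(O)$ is stable under $\Gm$, so the fiber of $G\to o_*o^*G$ satisfies the same hypothesis. We may thus assume $o^*G=0$, and must show that $\pi_*G=0$. Now $h^*G$ vanishes on $\{0\}\times Y$, so the given isomorphism extends to a map $\alpha:h^*G\to pr^*G$ on $\A^1\times Y$. Consider the composition
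\[
\pi_*G\to(\pi h)_*h^*G=(\pi\circ pr)_*h^*G\xrightarrow{\alpha}(\pi\circ pr)_*pr^*G\simeq\pi_*G.
\]
By homotopy invariance, the last isomorphism can be computed by restricting either to $1$ or to $0$. The first choice shows that the composition is invertible, and the second that it is zero.
\end{proof}

\subsection{Verdier's theorems with parameters}

\subsubsection{}
Let $D_ZX=\Spec_X\bigl(\sum_{m\in\mathbb Z}\cI^m\tau^{-m}\bigr)$ be the deformation to the normal cone, where $\cI^m=\cO_X$ for $m\leqslant0$. It lies over the line $\A^1_S$ with coordinate $\tau$. For any scheme $T$ over this line, let $T_0$ be the fiber $\tau=0$ and let $\jmath:T^\circ\to T$ be its complement. Thus $(D_ZX)_0=N_X$ and $(D_ZX)^\circ=X\times\Gm$.

Fix such a scheme $T$ and an arbitrary object $M\in\SH(T^\circ)$. We have $(T\times_{\A^1}D_ZX)^\circ=T^\circ\times X$. For $K\in\SH(X)$, put
\[
\chi_M(K)=\bigl(\jmath_*(M\boxtimes K)\bigr)_{|T_0\times N_X}.
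\]
Let $m_n:T_0\times N_X\times\Gm\to T_0\times N_X$ be the morphism $(z,\xi,t)\mapsto(z,t^n\xi)$. The next statement is an analogue of the results of \cite{Ver} on restriction to vertices and on monodromy.

\begin{proposition}\label{prop:verdier}
Assume that $K_{|Z}=0$ and that $K$ is resolvable along $Z$. Then:
\begin{enumerate}
\item $\chi_M(K)$ vanishes on the zero section $T_0\times Z$;
\item $m_n^*\chi_M(K)\in\cU(T_0\times N_X)$ for some $n\geqslant1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (2) holds for $n$, it holds for all multiples of $n$. So the objects satisfying (1) and (2) form a thick subcategory stable under Tate twists, and we may assume $K=h_*\one_{Y,E}$.

The scheme $D_EY$ is closed in $Y\times_XD_ZX$, so $D_EY\to D_ZX$ is proper. Thus $\chi_M(K)$ is the direct image of $\chi_M(\one_{Y,E})$ along the induced proper morphism of normal cones. This morphism is $\Gm$-equivariant, and the inverse image of the zero section is the zero section. By proper base change and~\ref{num:U}, we may assume $(X,Z)=(Y,E)$ and $K=\one_{Y,E}$. Both assertions are Zariski local on $Y$ and stable under smooth pullback. We may therefore take $Y=\A^r_S$ and $E=\{x^b=0\}$, where $x^b=x_1^{b_1}\cdots x_r^{b_r}$.

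In this case
\[
\mathcal Y:=T\times_{\A^1}D_EY=\{(z,x,y)\in T\times\A^r\times\A^1\ :\ x^b=\tau(z)\,y\},
\]
and $y$ is the fiber coordinate of the normal cone. The torus $\Gm^r$ acts on $\mathcal Y$ over $T$ by
\[
s\cdot(z,x,y)=(z,sx,s^by).
\]
On $\mathcal Y^\circ=T^\circ\times\A^r$, the object $M\boxtimes\one_{Y,E}$ has isomorphic pullbacks under the action and the projection. By smooth base change, so does $G=\jmath_*(M\boxtimes\one_{Y,E})$.

The closed subsets $\{\tau=x_l=0\}$ cover $\mathcal Y_0$. On the $l$-th one, the $l$-th factor of the torus acts by $y\mapsto s_l^{b_l}y$ and fixes the other coordinates. By~\ref{num:U}, (2) holds with $n=b_1\cdots b_r$.

For (1), let $A\subset\{1,\dots,r\}$ be non-empty. Let $\mathcal Y_A\subset\mathcal Y$ be the open subscheme where $x_l\neq0$ for all $l\notin A$, and let $O_A\subset\mathcal Y_A$ be the closed subscheme where $y=0$ and $x_l=0$ for all $l\in A$. The $O_A$ cover $\{y=0\}$. The monoid $\A^1$ acts on $\mathcal Y_A$ with weight $1$ on the $x_l$ for $l\in A$, and with weight $\sum_{l\in A}b_l$ on $y$. Its element $0$ acts by a retraction $\pi:\mathcal Y_A\to O_A$. Applying Lemma~\ref{lm:contraction} first to $\mathcal Y_A$ and then to $\mathcal Y_A^\circ$, we get
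\[
G_{|O_A}\simeq\pi_*(G_{|\mathcal Y_A})\simeq\jmath_*\pi^\circ_*(G_{|\mathcal Y_A^\circ})\simeq\jmath_*(G_{|O_A^\circ}).
\]
The last object is zero, because $O_A^\circ\subset T^\circ\times E$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\subsubsection{}
We work in the reduced situation~\ref{num:reduced}. Put $D=D_ZX$, with structure morphism $\tilde f:D\to\A^1_S$ and diagonal $\tilde\delta:D\to D\times_{\A^1}D$. Since $c$ stabilizes $Z$, it extends to a morphism
\[
\tilde c:D_{c_2^{-1}(Z)}C\to D\times_{\A^1}D,
\]
equal to $c\times id$ over $\Gm$ and to $\nu=(\nu_1,\nu_2)$ over $0$. Put
\[
\widetilde G=\jmath_*\bigl((\DD K\boxtimes K)_{|X\times X\times\Gm}\bigr),\qquad G=\widetilde G_{|N_X\times N_X}.
\]
Then $G=\chi_M(K)$ for $T=D$ and $M=(\DD K)_{|X\times\Gm}$. By adjunction, the pullback of $[u]$ extends uniquely to a map $\tilde u:\tilde c_!\Th(-v)\to\widetilde G$. Let $u_0:\nu_!\Th(-v)\to G$ be its restriction to $\tau=0$.

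\subsubsection{}
We first recover the trace from $u_0$. As $\Lambda$ does not meet the unit section, $\Fix(\nu)$ is set-theoretically the zero section over $\beta$. Hence the canonical closed immersion $c_2^{-1}(Z)\times\A^1\to D_{c_2^{-1}(Z)}C$ identifies $\beta_{red}\times\A^1$ with $\Fix(\tilde c)_{red}$. By base change, $\tilde f_!\tilde\delta^*\tilde c_!\Th(-v)=B_{|\A^1}$. Consider the composition
\[
B_{|\A^1}\xrightarrow{\tilde f_!\tilde\delta^*\tilde u}\tilde f_!\tilde\delta^*\widetilde G\xrightarrow{\widetilde{ev}}\jmath_*\one_{\Gm},
\]
where $\widetilde{ev}$ is adjoint to the pullback of $ev$ to $\Gm$. A map to $\jmath_*\one$ is determined by its restriction to $\Gm$. By~\eqref{eq:trace}, this composition is therefore the pullback of $\Tr(u/S)$ followed by the unit $\one\to\jmath_*\one$.

By Lemma~\ref{lm:contraction}, $(\jmath_*\one)_{|0}\simeq q_*\one$. Evaluation at $1$ thus gives a retraction $\rho$ of $\one_S\to(\jmath_*\one)_{|0}$. Let $f_0$ and $\delta_0$ be the structure morphism and the diagonal of $N_X$, and put
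\[
\epsilon=\rho\circ\widetilde{ev}_{|0}:f_{0!}\delta_0^*G\to\one_S.
\]
Restricting to $\tau=0$, we obtain
\begin{equation}\label{eq:special}
\Tr(u/S)=\epsilon\circ f_{0!}\delta_0^*(u_0).
\end{equation}

\subsubsection{}
We now move the diagonal. Let $n$ be as in Proposition~\ref{prop:verdier}(2), and consider
\[
a:N_X\times\A^1\to N_X\times N_X,\qquad(\xi,t)\mapsto(\xi,t^n\xi).
\]
By Proposition~\ref{prop:verdier}, $a^*G$ vanishes at $t=0$, and its restriction to $N_X\times\Gm$ lies in $\cU(N_X)$. Hence
\[
(f_0\times id)_!a^*G=\iota_!W\qquad\text{with}\quad W\in\cU(S),\quad e^*W=f_{0!}\delta_0^*G.
\]
The fiber product of $\nu$ and $a$ is
\[
\Phi=\{(\xi,t)\in N_C\times\A^1\ :\ \nu_2(\xi)=t^n\nu_1(\xi)\}.
\]
It contains $\beta_{red}\times\A^1$, embedded by the zero section. Let $(\xi,t)$ be a geometric point of $\Phi$. Projecting the equation to $Z$ shows that $\xi$ lies over $\Fix(c)=\beta$. If $\xi\neq0$, then $\nu_2(\xi)\neq0$, so $t\neq0$ and $t^{-n}\in\Lambda$. Thus over an open $V$ as in the proposition, $\Phi_{red}$ equals $\beta_{red}\times V$.

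By base change, the restriction of $(f_0\times id)_!a^*(u_0)$ to $V$ is therefore a map
\[
\sigma:B_{|V}\to(\iota_!W)_{|V}.
\]
Its fiber at $t=1$ is $f_{0!}\delta_0^*(u_0)$. By~\eqref{eq:special}, $\epsilon\circ e^*\sigma=\Tr(u/S)=\Def_\beta(u)$. \qed

\end{document}
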